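\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\usepackage{amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lc}{LC}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\nor}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\title[Maximal perimeter for log-concave measures]{The sharp constant in the maximal perimeter problem for log-concave measures}
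\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to an exponentially small additive error, the largest perimeter $\Gamma_n$ of a convex body with respect to an isotropic log-concave measure on $\rn$: one has $n<\Gamma_n\leq n+Ce^{-n/32}$. We also prove that the total variation of an isotropic log-concave density is at most $n+\sqrt n$, with equality only for products of one-sided exponentials. Both quantities were previously known only up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

A reverse isoperimetric inequality bounds the surface area of a convex set from above, once a normalization has excluded the degenerate examples. For Lebesgue measure the model result is due to Ball \cite{Ball91}, and its extremal body is the simplex. When Lebesgue measure is replaced by a probability measure, one may ask for a bound that holds for all convex bodies at once.

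Let $f$ be a probability density on $\rn$ and $B$ be the Euclidean unit ball. The \emph{perimeter} of a convex body $A$ with respect to $f$, and the \emph{maximal perimeter} of $f$, are
\[
\Per_f(A)=\liminf_{\eps\to0^+}\frac1\eps\int_{(A+\eps B)\setminus A}f(x)\,dx,
\qquad
\Gamma(f)=\sup_A\Per_f(A).
\]
For the standard Gaussian density, Ball \cite{Ball93} proved $\Gamma(f)\leq 4n^{1/4}$, and Nazarov \cite{Nazarov} showed that the order $n^{1/4}$ is correct. Rotation invariant log-concave densities were treated by Livshyts \cite{Liv14}. In \cite{Liv21}, she took up the problem for all log-concave densities that are \emph{isotropic}, that is, have barycenter at the origin and identity covariance matrix.

\textbf{The maximal perimeter problem.} Determine
\[
\Gamma_n=\sup\{\Gamma(f): f\text{ is an isotropic log-concave density on }\rn\}.
\]

Livshyts \cite{Liv21} proved $\Gamma_n\leq Cn^2$. Brazitikos, Giannopoulos, Hmadi, and Tziotziou \cite{BGHT} lowered this to $Cn^{3/2}$. They also obtained the bounds $4n$ when $A$ is symmetric, $2n$ for product densities, and $\sqrt2\,n$ for unconditional densities, and they found that $\Gamma_1=2$. The order of growth was then settled by Eskenazis, Giannopoulos, and Tziotziou \cite{EGT}, who showed that $\Gamma_n\leq Cn$ for an absolute constant $C$. In the other direction, the regular simplex gives $\Gamma_n\geq n\sqrt{n/(n+2)}=n-1+o(1)$, and it is extremal among uniform densities \cite{BGHT}. These results leave the asymptotic value of $\Gamma_n/n$ undetermined.

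Our first theorem shows that this value is $1$, and that in fact $\Gamma_n-n$ tends to zero.

\begin{theorem}\label{thm intro 1}
For every $n\geq1$ we have $n<\Gamma_n\leq n+\sqrt n$. Moreover, there is an absolute constant $n_0$ such that
\[
n<\Gamma_n\leq n+3e^{-n/32}\qquad\text{for all }n\geq n_0.
\]
\end{theorem}

We do not find the exact value of $\Gamma_n$ for a fixed $n\geq2$. One step of the proof is a compactness argument, so $n_0$ is not explicit.

The perimeter of a convex body is controlled by the surface areas of the level sets of $f$. These are encoded by two measures, which appeared in the work of Colesanti and Fragal\`a \cite{CF}, Cordero-Erausquin and Klartag \cite{CK}, and Rotem \cite{Rotem22,Rotem23}. Write $\Lc(\rn)$ for the class of upper semi-continuous log-concave functions on $\rn$ with positive finite integral.

\begin{definition}\label{def measures}
Let $f=e^{-\phi}\in\Lc(\rn)$, let $K_f$ be the closure of $\{f>0\}$, and let $\nor_{K_f}$ be its outer unit normal. The measure $\mu_f$ on $\rn$ is the image of $f\,dx$ under $\nabla\phi$. The measure $\nu_f$ on $\sn$ is the image of $f\,d\Hn|_{\partial K_f}$ under $\nor_{K_f}$. The total variation, or functional perimeter, of $f$ is
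\[
TV(f)=\int_\rn|y|\,d\mu_f(y)+\nu_f(\sn)=\int_\rn|\nabla f|\,dx+\int_{\partial K_f}f\,d\Hn .
\]
\end{definition}

One always has $\Gamma(f)\leq TV(f)$. For isotropic $f$, Eldan and Klartag \cite[Lemma 11]{EK} proved $\int|\nabla f|\leq Cn$, and the result of \cite{EGT} is deduced from the estimate $TV(f)\leq Cn$. Our second theorem is the sharp form of this estimate in every dimension.

\begin{theorem}\label{thm intro 2}
If $f\in\Lc(\rn)$ is an isotropic probability density, then
\[
TV(f)\leq n+\sqrt n.
\]
Equality holds if and only if, up to an orthogonal transformation,
\begin{equation}\label{eq exponential}
f(x)=e^{-\sum_{i=1}^n(x_i+1)}\,1_{[-1,\infty)^n}(x).
\end{equation}
\end{theorem}

The pair $(\mu_f,\nu_f)$ represents the first variation of $\int f$ under sup-convolution with a second log-concave function $g$; see \cite{CF,Rotem23}, and Huang, Liu, Xi, and Zhao \cite{HLXZ} for weighted integrals. The choice $g=1_B$ produces $TV(f)$, while the choice $g=f$ produces $n-H(f)$, where $H(f)=-\int f\log f$ is the entropy. A comparison of these two variations is also the basis of the proof in \cite{EGT}. To make it sharp, one needs the least multiple of $f$ that dominates $1_B$.

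\begin{theorem}\label{thm intro 3}
If $f\in\Lc(\rn)$ is an isotropic probability density, then
\[
f(x)\geq e^{-H(f)-\sqrt n}\qquad\text{whenever }|x|\leq1.
\]
\end{theorem}

The density \eqref{eq exponential} shows that neither the radius $1$ nor the term $\sqrt n$ can be improved. Earlier results of this type give a ball of radius $1/3$ on which $f\geq e^{-6n}\max f$; see \cite[Section 3]{BGHT}, which goes back to Klartag \cite[Lemma 5.4]{Klartag}. For uniform densities, the optimal radius was found by Kannan, Lov\'asz, and Simonovits \cite{KLS}.

Theorem \ref{thm intro 3} rests on a conditional version of the varentropy bound of Nguyen \cite{Nguyen} and Wang \cite{Wang}, combined with a one-dimensional differential inequality. Theorem \ref{thm intro 1} requires more, since the term $\sqrt n$ in Theorem \ref{thm intro 2} has to be removed. We show that if $TV(f)\geq n$, then most pairs of normals to the level sets of $f$ are almost orthogonal. In this situation, cutting $f$ by a convex body loses more boundary than it creates, unless the part removed has exponentially small measure.

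The paper is arranged as follows. Section \ref{sec prelim} fixes notation and lists the results that we quote. Section \ref{sec TV} relates the perimeter to the measures $\mu_f$ and $\nu_f$. Theorems \ref{thm intro 2} and \ref{thm intro 3} are proved in Section \ref{sec sharp}, and Theorem \ref{thm intro 1} in Section \ref{sec max}. Section \ref{sec variants} gives the sharp leading constants for even densities and for the affine form of the problem.

\section{Preliminaries}\label{sec prelim}

We first recall the notation for convex sets and functions, and then some facts about log-concave random vectors.

\subsection{Convex bodies and convex functions}
We refer to Schneider \cite{Schneider} for background. A convex body is a compact convex set with nonempty interior, and $|L|$ is the volume of $L$. The support function of a closed convex set $L$ is $h_L(y)=\sup_{x\in L}\ip xy$. For a convex body $A$ and a compact convex set $L$, the integral $\int_{\partial A}h_L(\nor_A)\,d\Hn$ is $n$ times a mixed volume. It is therefore monotone in $A$ under inclusion, it vanishes when $L$ is a point, and it equals $n|A|$ when $L=A$.

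If $f=e^{-\phi}\in\Lc(\rn)$, then $\phi$ is convex and lower semi-continuous, and $f(x)\leq Ce^{-c|x|}$ for some $C,c>0$ depending on $f$. The Legendre transform $\phi^*(y)=\sup_x(\ip xy-\phi(x))$ satisfies $\phi^{**}=\phi$ and
\begin{equation}\label{eq fenchel}
\phi(x)+\phi^*(y)\geq\ip xy,
\end{equation}
with equality when $y=\nabla\phi(x)$.

\subsection{Log-concave random vectors}
A random vector is log-concave if it has a log-concave density on some affine subspace. This class is closed under affine maps and weak limits. Pr\'ekopa's theorem states that a marginal of a log-concave function is log-concave. See \cite{BGVV} for these facts. We write $\sd$ for the standard deviation, and $\xi$ always denotes a standard exponential variable that is independent of the other variables in play.

We shall quote the following results.

\begin{enumerate}
\item (Brascamp--Lieb \cite{BL}.) Let $Y$ have density $e^{-V}$ on $\R$, where $V$ is $C^2$ and $V''>0$. Then $\Var\eta(Y)\leq\E[\eta'(Y)^2/V''(Y)]$ for every $C^1$ function $\eta$ with $\E\,\eta(Y)^2<\infty$.

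\item (Nguyen \cite{Nguyen}, Wang \cite{Wang}, Fradelizi--Madiman--Wang \cite{FMW}.) If $X$ has density $f=e^{-\phi}\in\Lc(\rn)$, then
\begin{equation}\label{eq FMW}
\Var\phi(X)\leq n,\qquad \E\,e^{t(\phi(X)-H(f))}\leq e^{-nt}(1-t)^{-n}\leq e^{nt^2}\quad(0\leq t\leq\tfrac12).
\end{equation}

\item (Klartag \cite{Klartag}.) For each $0<\theta<1$, the probability $\Prob(|Z|\leq\theta\sqrt k)$ tends to $0$ as $k\to\infty$, uniformly over isotropic log-concave vectors $Z$ in $\R^k$.

\item Isotropic log-concave densities on $\R^2$ are uniformly bounded; see \cite{BGVV}. Hence there is an absolute constant $C_0\geq1$ with the following property. If $X$ is isotropic and log-concave, and $u,v\in\sn$ satisfy $|\ip uv|\leq1/4$, then the density of $(\ip Xu,\ip Xv)$ is at most $C_0$.
\end{enumerate}

The next lemma is classical; compare \cite{KPB}.

\begin{lemma}\label{lemma exponential}
Let $U\geq0$ be a log-concave random variable with mean $m>0$. Then $\E F(U)\leq\E F(m\xi)$ for every $C^1$ convex function $F$ on $[0,\infty)$. In particular $\sd U\leq m$, and equality holds only if $U$ is exponential.
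\end{lemma}

\begin{proof}
The function $\log\Prob(U>t)+t/m$ is concave on $[0,\infty)$ and vanishes at $0$. Thus there is $t_0\in[0,\infty]$ such that $\Delta(t)=\Prob(U>t)-e^{-t/m}$ is nonnegative for $t<t_0$ and nonpositive for $t>t_0$. Since $\int_0^\infty\Delta=0$, either $\Delta=0$ or we may take $t_0$ finite, and then
\[
\E F(U)-\E F(m\xi)=\int_0^\infty(F'(t)-F'(t_0))\Delta(t)\,dt\leq0.
\]
For $F(t)=t^2$, equality forces $\Delta=0$.
\end{proof}

Applying the lemma to $h_{K_f}(u)-\ip Xu$, we see that a log-concave vector $X$ with density $f$ satisfies
\begin{equation}\label{eq support}
h_{K_f}(u)-\ip{\E X}u\geq\sd\ip Xu,\qquad u\in\sn.
\end{equation}

\begin{lemma}\label{lemma correlation}
Let $(U,V)$ be a log-concave vector in $\R^2$ such that $U$ is standard exponential and $V\geq0$. Then $\Cov(U,V)\geq0$.
\end{lemma}

\begin{proof}
If $(U,V)$ is supported on a line, then $V=aU+b$. Here $a\geq0$, because $U$ is unbounded and $V\geq0$.

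Otherwise $(U,V)$ has a log-concave density $p$. The function $q(s,t)=e^sp(s,t)$ is log-concave, and $q(s,\cdot)$ is a probability density for each $s>0$. By Pr\'ekopa's theorem, both
\[
F_-(s,t)=\int_{-\infty}^tq(s,r)\,dr\quad\text{and}\quad F_+(s,t)=\int_t^\infty q(s,r)\,dr
\]
are log-concave on $(0,\infty)\times\R$. For $0<\alpha<1$, let $Q_\alpha(s)$ be the unique $\alpha$-quantile of $q(s,\cdot)$. The epigraph of $Q_\alpha$ is $\{F_-\geq\alpha\}$ and its hypograph is $\{F_+\geq1-\alpha\}$. Both sets are convex, so $Q_\alpha$ is affine. Being nonnegative on $(0,\infty)$, it is nondecreasing. Therefore $\E[V\mid U=s]=\int_0^1Q_\alpha(s)\,d\alpha$ is nondecreasing in $s$, which gives the claim.
\end{proof}

\section{Log-concave functions and their total variation}\label{sec TV}

Let $f=e^{-\phi}\in\Lc(\rn)$. Rotem \cite{Rotem22} showed that $f$ has bounded variation, with distributional derivative $\nabla f\,dx-f\nor_{K_f}\,d\Hn|_{\partial K_f}$. The coarea formula \cite[Theorem 3.40]{AFP} therefore takes the form
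\begin{equation}\label{eq coarea}
\int_\rn\Psi(x,\nabla\phi)f\,dx+\int_{\partial K_f}\Psi(x,\nor_{K_f})f\,d\Hn
=\int_0^{\max f}\!\!\int_{\partial\{f\geq t\}}\Psi(x,\nor)\,d\Hn\,dt
\end{equation}
for every Borel function $\Psi\geq0$ that is positively $1$-homogeneous in its second variable. Weighted anisotropic formulas of this kind are used in \cite[Sections 3 and 4]{HLXZ} to compute first variations by means of level sets. The diameter of $\{f\geq t\}$ grows at most logarithmically as $t\to0$. Hence both sides are finite for $\Psi(x,y)=(1+|x|)|y|$, and \eqref{eq coarea} extends to signed integrands dominated by a multiple of this one.

It is convenient to merge $\mu_f$ and $\nu_f$ into one measure $\sigma_f$ on $\sn$, defined by
\[
\int_\sn\zeta\,d\sigma_f=\int_\rn\zeta\,d\mu_f+\int_\sn\zeta\,d\nu_f
\]
for all continuous, positively $1$-homogeneous $\zeta$. Its total mass is $TV(f)$. By \eqref{eq coarea} and the properties of mixed volumes,
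\begin{equation}\label{eq centered}
\int_\sn u\,d\sigma_f(u)=0,
\end{equation}
and for every compact convex set $L$ and every $g\in\Lc(\rn)$,
\begin{equation}\label{eq monotone}
g\leq f\quad\Longrightarrow\quad\int_\sn h_L\,d\sigma_g\leq\int_\sn h_L\,d\sigma_f.
\end{equation}

The choice $\Psi(x,y)=\ip xy$ in \eqref{eq coarea} gives
\begin{equation}\label{eq dilation}
\int_\rn\ip x{\nabla\phi(x)}f(x)\,dx+\int_\sn h_{K_f}\,d\nu_f=n\int_\rn f\,dx.
\end{equation}
When $f$ is a probability density, we set
\[
d_f(y)=\phi^*(y)+H(f).
\]
Using the equality case of \eqref{eq fenchel}, we may rewrite \eqref{eq dilation} as
\begin{equation}\label{eq identity}
\int_\rn d_f\,d\mu_f+\int_\sn h_{K_f}\,d\nu_f=n.
\end{equation}
If in addition $f$ is the density of a vector $X$ with $\E X=0$, then
\begin{equation}\label{eq d positive}
d_f(y)=\E\big[\phi(X)+\phi^*(y)-\ip Xy\big]\geq0.
\end{equation}
In particular, for isotropic $f$, it follows from \eqref{eq support}, \eqref{eq identity}, and \eqref{eq d positive} that
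\begin{equation}\label{eq nu bound}
h_{K_f}\geq1\ \text{ on }\sn,\qquad\nu_f(\sn)\leq n.
\end{equation}

The comparison of $\Per_f(A)$ with the surface areas of the level sets in the next lemma follows \cite{Liv21,BGHT,EGT}.

\begin{lemma}\label{lemma perimeter}
Let $f\in\Lc(\rn)$, let $A$ be a convex body, and put $g=f1_A$. If $\int g>0$, then
\[
\Per_f(A)\leq\nu_g(\sn)\leq TV(g)\leq TV(f).
\]
If $\int g=0$, then $\Per_f(A)\leq\nu_f(\sn)$. In particular, $\Gamma(f)\leq TV(f)$.
\end{lemma}

\begin{proof}
We have
\[
\int_{(A+\eps B)\setminus A}f\,dx=\int_0^\eps\int_{\partial(A+tB)}f\,d\Hn\,dt.
\]
As $t\to0$, the measures $\Hn|_{\partial(A+tB)}$ converge weakly to $\Hn|_{\partial A}$. Since $f$ is bounded and upper semi-continuous,
\begin{equation}\label{eq content}
\Per_f(A)\leq\int_{\partial A}f\,d\Hn,
\end{equation}
with equality if $f$ is continuous near $\partial A$.

If $\int g>0$, then $K_g=A\cap K_f$ and $\partial A\cap K_f\subset\partial K_g$. This gives the first inequality, and the last one is \eqref{eq monotone} with $L=B$. If $\int g=0$, then $A$ misses the interior of $K_f$, so that $\partial A\cap K_f\subset\partial K_f$.
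\end{proof}

\section{The sharp bound for the total variation}\label{sec sharp}

In view of \eqref{eq identity} and \eqref{eq nu bound}, Theorem \ref{thm intro 2} calls for an upper bound on $|y|$ in terms of $d_f(y)$. This section establishes such a bound.

\subsection{Conditional varentropy}
We begin by showing that the first inequality in \eqref{eq FMW} survives conditioning on an additional variable. As in \cite{FMW}, the proof applies Pr\'ekopa's theorem to a perspective function.

\begin{prop}\label{prop varentropy}
Let $(X,Y)$ have a log-concave density $p$ on $\rn\times\R$, and let $\pi$ be the density of $Y$. Then
\[
\Var\log\frac{p(X,Y)}{\pi(Y)}\leq n.
\]
\end{prop}

\begin{proof}
Assume first that $p=e^{-\Phi}$, where $\Phi$ is smooth and $cI\leq\nabla^2\Phi\leq CI$ for some $C,c>0$. The function
\[
\Lambda(\alpha,s)=\log\int_\rn e^{-\alpha\Phi(x,s)}\,dx,\qquad\alpha>0,\ s\in\R,
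\]
is then $C^2$. The random variable $\Phi(X,Y)+\Lambda(1,Y)=-\log(p(X,Y)/\pi(Y))$ is square integrable. Given $Y=s$, its mean and variance are
\[
\eta(s)=\Lambda(1,s)-\Lambda_\alpha(1,s),\qquad v(s)=\Lambda_{\alpha\alpha}(1,s).
\]
Put $\kappa(s)=-\Lambda_{ss}(1,s)=-(\log\pi)''(s)$. Pr\'ekopa's theorem, applied to $p\,e^{cs^2/2}$, gives $\kappa\geq c$.

The function $(x,\alpha,\tau)\mapsto\alpha\Phi(x/\alpha,\tau/\alpha)$ is convex. By Pr\'ekopa's theorem again,
\[
(\alpha,\tau)\longmapsto\log\int_\rn e^{-\alpha\Phi(x/\alpha,\tau/\alpha)}\,dx=n\log\alpha+\Lambda(\alpha,\tau/\alpha)
\]
is concave. Fix $s,\zeta\in\R$ and restrict this function to the line $\alpha=1+t$, $\tau=s+t(s+\zeta)$, on which $\tau/\alpha=s+\zeta t-\zeta t^2+O(t^3)$. Its second derivative at $t=0$ equals
\[
-n+\Lambda_{\alpha\alpha}+2\zeta(\Lambda_{\alpha s}-\Lambda_s)+\zeta^2\Lambda_{ss}=-(n-v)-2\zeta\eta'-\kappa\zeta^2.
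\]
This is nonpositive for every $\zeta$, whence $\eta'^2\leq\kappa\,(n-v)$. The Brascamp--Lieb inequality gives $\Var\eta(Y)\leq n-\E v(Y)$. The variance to be estimated is $\E v(Y)+\Var\eta(Y)$, so it is at most $n$.

For general $p$, let $\gamma_j$ be the centered Gaussian density on $\R^{n+1}$ with covariance $I/j$. Let $p_j$ be the probability density proportional to $(p*\gamma_j)(z)e^{-|z|^2/j}$, and let $\pi_j$ be its marginal. The first part of the proof applies to $p_j$. Since $p_j\to p$ and $\pi_j\to\pi$ in $L^1$, both converge almost everywhere along a subsequence. Writing the variance as
\[
\frac12\iint\Big(\log\frac{p_j}{\pi_j}(z)-\log\frac{p_j}{\pi_j}(z')\Big)^2p_j(z)p_j(z')\,dz\,dz',
\]
we conclude by Fatou's lemma on $\{p>0\}\times\{p>0\}$.
\end{proof}

\subsection{A one-dimensional inequality}
The following lemma will control the error term produced by Proposition \ref{prop varentropy}.

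\begin{lemma}\label{lemma one dim}
Let $D\geq0$ be a random variable such that
\[
L(s)=\log\E\big[e^D1_{\{D\leq s\}}\big]
\]
is finite and concave on $(0,\infty)$. Set $w(u)=\E L(u+\xi)$ for $u\geq0$. Then
\[
\sd w(D)\leq\E D,
\]
and the inequality is strict unless $D=0$ almost surely.
\end{lemma}

\begin{proof}
The variable $Y=D+\xi$ has the log-concave density $\pi(s)=e^{L(s)-s}$ on $(0,\infty)$. By \eqref{eq FMW}, $L(Y)=\log\pi(Y)+Y$ is square integrable, and hence so is $w(D)=\E[L(Y)\mid D]$.

For $u>0$, put $P(u)=\Prob(Y>u)$ and $S(u)=\Prob(D>u)$. Conditioning on $D$ shows that $P=S+\pi$; in particular $S$ is continuous. Since $w(u)=e^u\int_u^\infty L(s)e^{-s}ds$, the function $w$ is $C^1$ on $(0,\infty)$, with derivative
\[
a(u)=\int_0^\infty\big(L(u+t)-L(u)\big)e^{-t}\,dt.
\]
As $L$ is nondecreasing and concave, $a$ is nonnegative and nonincreasing. Define
\[
I(u)=\E(D-u)_+,\qquad J(u)=\E\big(w(D)-w(u)\big)_+,\qquad M(u)=\E\big(w(D)-w(u)\big)_+^2.
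\]
Then $I'=-S$, $J'=-aS$, and $M'=-2aJ$. Moreover $J(u)=\int_u^\infty aS\leq a(u)I(u)$. We shall prove that
\[
F=\frac{I^2+J^2}P-M
\]
is nonincreasing.

\emph{Step 1: the derivative of $F$.} Fix $u>0$ and write
\[
\delta=\frac IP,\qquad\lambda=\frac\delta{1+\delta}\in[0,1),\qquad\rho=\frac P\pi,
\]
all functions being evaluated at $u$. From $P'=-\pi$, $P-S=\pi$, and $J\leq aI$, we obtain
\begin{equation}\label{eq F prime}
F'=\frac{2aJ\pi-2IS}P+\frac{(I^2+J^2)\pi}{P^2}\leq\frac I\rho\Big[(2+\delta)(1+a^2)-2\rho\Big].
\end{equation}

\emph{Step 2: a lower bound for $\rho$.} Let $R$ have the law of $Y-u$ given $Y>u$. Its density on $(0,\infty)$ is the log-concave function
\[
\frac{\pi(u+t)}{P(u)}=\frac1\rho\,e^{L(u+t)-L(u)-t},
\]
and its mean is $P(u)^{-1}\int_u^\infty(S+\pi)=1+\delta$. By Lemma \ref{lemma exponential},
\begin{equation}\label{eq laplace}
\E e^{-\theta R}\leq\frac1{1+\theta(1+\delta)},\qquad\theta\geq0.
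\end{equation}
Multiplying by $\theta$ and letting $\theta\to\infty$ gives $\rho\geq1+\delta$. On the other hand, \eqref{eq laplace} with $\theta=\lambda$ and Jensen's inequality give
\[
\frac1{1+\delta}\geq\frac1\rho\int_0^\infty e^{L(u+t)-L(u)-\lambda t}e^{-t}\,dt\geq\frac{e^{a-\lambda}}\rho.
\]
Thus $\rho\geq(1+\delta)e^{(a-\lambda)_+}$.

The function $t\mapsto(1+t^2)e^{-t}$ is nonincreasing, so $1+a^2\leq(1+\lambda^2)e^{(a-\lambda)_+}$. Since $2+\delta=(2-\lambda)(1+\delta)$, it follows that
\[
(2+\delta)(1+a^2)\leq(2-\lambda)(1+\lambda^2)\rho=\big(2-\lambda(1-\lambda)^2\big)\rho.
\]
Inserting this in \eqref{eq F prime}, we get
\begin{equation}\label{eq F decreasing}
F'\leq-\lambda(1-\lambda)^2I\leq0.
\end{equation}

\emph{Step 3: the endpoints.} As $u\to\infty$ we have $F\geq-M\to0$. By \eqref{eq F decreasing}, $F\geq0$ on $(0,\infty)$. If $\E D>0$, then $I$ and $\lambda$ are positive for small $u$, so that $F(0^+)>0$.

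It remains to identify $F(0^+)$. Clearly $P\to1$ and $I\to\E D$ as $u\to0$. By dominated convergence,
\[
M-J^2=\Var\max\{w(D),w(u)\}\longrightarrow\Var w(D).
\]
On the event $\{D\leq u\}$, the variable $(w(D)-w(u))_+$ differs from its mean by $J$. Hence $J^2\,\Prob(D\leq u)\leq M-J^2$. Together with $1-P(u)\leq u\,\Prob(D\leq u)$, this shows that $J^2(1-P)\to0$. Therefore $F(0^+)=(\E D)^2-\Var w(D)$.
\end{proof}

\subsection{Proof of the sharp bound}
We can now prove the dual form of Theorem \ref{thm intro 3}.

\begin{theorem}\label{thm dual}
Let $f=e^{-\phi}\in\Lc(\rn)$ be an isotropic probability density. Then
\begin{equation}\label{eq dual}
|y|\leq\sqrt n+d_f(y)\qquad\text{for all }y\in\rn,
\end{equation}
and the inequality is strict if $d_f(y)>0$.
\end{theorem}

\begin{proof}
We may assume $\phi^*(y)<\infty$. Let $X$ have density $f$, and set
\[
D(x)=\phi(x)+\phi^*(y)-\ip xy,\qquad Y=D(X)+\xi.
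\]
The function $D$ is convex with infimum $0$, and its domain has nonempty interior. Thus $\{D\leq s\}$ has positive volume for every $s>0$. The pair $(X,Y)$ has the log-concave density
\[
p(x,s)=e^{\phi^*(y)-\ip xy-s}\,1_{\{D(x)\leq s\}}.
\]
The density of $Y$ is $e^{L(s)-s}$, where $L(s)=\log\E[e^{D(X)}1_{\{D(X)\leq s\}}]$. This function $L$ is finite on $(0,\infty)$, and it is concave by Pr\'ekopa's theorem. Proposition \ref{prop varentropy} now reads
\[
\Var\big(\ip Xy+L(Y)\big)\leq n.
\]
Taking the conditional expectation given $X$ does not increase the variance. With $w$ as in Lemma \ref{lemma one dim}, we obtain $\Var(\ip Xy+w(D(X)))\leq n$. By isotropy, the triangle inequality, Lemma \ref{lemma one dim}, and \eqref{eq d positive},
\[
|y|=\sd\ip Xy\leq\sqrt n+\sd w(D(X))\leq\sqrt n+\E D(X)=\sqrt n+d_f(y).
\]
The second inequality is strict when $d_f(y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro 3}]
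For $|x|\leq1$, Theorem \ref{thm dual} gives
\[
\phi(x)=\phi^{**}(x)\leq\sup_{y}\big(|y|-\phi^*(y)\big)\leq H(f)+\sqrt n.\qedhere
\]
\end{proof}

An isotropic density on $\R$ has entropy at most $\log\sqrt{2\pi e}$, and $e\sqrt{2\pi e}<12$. The case $n=1$ of Theorem \ref{thm intro 3} therefore yields the following, which is needed in Section \ref{sec max}.

\begin{coro}\label{coro one dim}
An isotropic log-concave density on $\R$ is greater than $1/12$ on $(-1,1)$.
\end{coro}

\begin{proof}[Proof of Theorem \ref{thm intro 2}]
Since $\mu_f$ is a probability measure, \eqref{eq identity} gives
\begin{equation}\label{eq deficit}
n+\sqrt n-TV(f)=\int_\rn\big(\sqrt n+d_f(y)-|y|\big)\,d\mu_f(y)+\int_\sn(h_{K_f}-1)\,d\nu_f.
\end{equation}
Both integrands are nonnegative, by \eqref{eq dual} and \eqref{eq nu bound}. This proves the inequality. For the density \eqref{eq exponential}, we have $|\nabla f|=\sqrt n\,f$ in the interior of $K_f$, and each of the $n$ facets of $K_f$ carries mass $1$. So equality holds in this case.

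Suppose conversely that $TV(f)=n+\sqrt n$. Then equality holds in \eqref{eq dual} for some $y$, and hence $d_f(y)=0$ and $|y|=\sqrt n$. By \eqref{eq d positive} and lower semi-continuity, $\phi(x)=\ip xy-\phi^*(y)$ on $K_f$. Consequently $\mu_f$ is the unit mass at $y$, and by \eqref{eq centered},
\[
\nu_f(\sn)=n,\qquad\int_\sn u\,d\nu_f(u)=-y.
\]
Also $h_{K_f}(u)=1$ for $\nu_f$-almost every $u$. For such $u$, the variable $1-\ip Xu$ is standard exponential by Lemma \ref{lemma exponential}. Lemma \ref{lemma correlation} then shows that $\ip uv\geq0$ for almost every pair $(u,v)$.

The matrix $Q=\int u\otimes u\,d\nu_f$ has trace $n$, so
\[
n\leq\|Q\|_{HS}^2=\iint\ip uv^2\,d\nu_f\,d\nu_f\leq\iint\ip uv\,d\nu_f\,d\nu_f=|y|^2=n.
\]
Equality throughout means that $Q$ is the identity and that $\ip uv\in\{0,1\}$ on the support of $\nu_f$. Hence $\nu_f$ consists of unit masses at the vectors of an orthonormal basis $u_1,\dots,u_n$, and $y=-\sum u_i$. Since $f>0$ on $\partial K_f$, almost every boundary point of $K_f$ has one of the $u_i$ as its normal. A closed convex set with nonempty interior is cut out by its supporting half-spaces at any set of boundary points of full measure. Therefore
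\[
K_f=\{x:\ip x{u_i}\leq1\text{ for all }i\},
\]
and $f$ is the density \eqref{eq exponential} in the basis $-u_1,\dots,-u_n$.
\end{proof}

\section{The maximal perimeter problem}\label{sec max}

Lemma \ref{lemma perimeter} and Theorem \ref{thm intro 2} give $\Gamma_n\leq n+\sqrt n$. In this section we remove the term $\sqrt n$.

\subsection{Densities with large total variation}
We first show that the normals of a nearly extremal density cannot favor any direction. Recall that if $X$ has density $f=e^{-\phi}$ and $T=\phi(X)+\xi$, then $(X,T)$ has the log-concave density $e^{-t}1_{\{\phi(x)\leq t\}}$. By \eqref{eq FMW},
\begin{equation}\label{eq T}
\E T=H(f)+1,\qquad\Var T\leq n+1.
\end{equation}

\begin{lemma}\label{lemma spread}
For each $\beta>0$ there is $n(\beta)$ with the following property. If $n\geq n(\beta)$ and $f\in\Lc(\rn)$ is an isotropic probability density with $TV(f)\geq n$, then
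\[
\int_\sn|\ip uz|\,d\sigma_f(u)\leq\beta n\qquad\text{for all }z\in\sn.
\]
\end{lemma}

\begin{proof}
Put $\tau=n^{-1/4}$, and consider the Borel set $G=G_1\cup G_2\subset\sn$, where
\[
G_1=\{u:h_{K_f}(u)\leq1+\tau\},\qquad
G_2=\Big\{\frac y{|y|}:|y|\geq n^{3/4},\ d_f(y)+1\leq(1+\tau)|y|\Big\}.
\]
The right-hand side of \eqref{eq deficit} is at most $\sqrt n$. Its second integrand exceeds $\tau$ outside $G_1$, and its first integrand exceeds $\tau|y|$ whenever $d_f(y)+1>(1+\tau)|y|$. The points with $|y|<n^{3/4}$ contribute at most $n^{3/4}$ to the mass of $\sigma_f$. Hence
\begin{equation}\label{eq bad set}
\sigma_f(\sn\setminus G)\leq\frac{\sqrt n}\tau+n^{3/4}=2n^{3/4}.
\end{equation}

To each $u\in G$ we attach an affine function $U_u$ of $(X,T)$. If $u\in G_1$, let $U_u=h_{K_f}(u)-\ip Xu$. Otherwise write $u=y/|y|$ with $y$ as in the definition of $G_2$, and let
\[
U_u=\frac{T+\phi^*(y)-\ip Xy}{|y|}.
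\]
By \eqref{eq fenchel} and \eqref{eq T}, in both cases
\begin{equation}\label{eq U}
U_u\geq0,\qquad\E U_u\leq1+\tau,\qquad\sd\big(U_u+\ip Xu\big)\leq2\tau.
\end{equation}

We claim that there is a sequence $\delta_n\to0$, independent of $f$, such that
\begin{equation}\label{eq acute}
\ip uv\geq-\delta_n\qquad\text{for all }u,v\in G.
\end{equation}
Suppose not. Then there are $\delta>0$, a sequence of dimensions tending to infinity, and corresponding densities and directions $u,v\in G$ with $\ip uv\leq-\delta$. The vectors $(U_u,U_v)$ are log-concave, and their fourth moments are bounded by Lemma \ref{lemma exponential}. Along a subsequence they converge in law, together with their first and second moments, to a log-concave vector $(U,V)$. By \eqref{eq U},
\[
U,V\geq0,\qquad\E U\leq1=\sd U,\qquad\Cov(U,V)\leq-\delta.
\]
By Lemma \ref{lemma exponential}, $U$ is standard exponential. This contradicts Lemma \ref{lemma correlation}, and proves the claim.

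By \eqref{eq centered}, the function $\ip uv$ has integral zero with respect to $\sigma_f\otimes\sigma_f$. The mass of $\sigma_f$ is at most $2n$. Thus, by \eqref{eq bad set} and \eqref{eq acute}, the matrix $Q=\int u\otimes u\,d\sigma_f$ satisfies
\[
\|Q\|_{HS}^2\leq\iint|\ip uv|\,d\sigma_f\,d\sigma_f=2\iint\ip uv_-\,d\sigma_f\,d\sigma_f\leq8\delta_nn^2+16n^{7/4}.
\]
Finally, the Cauchy--Schwarz inequality gives
\[
\Big(\int_\sn|\ip uz|\,d\sigma_f(u)\Big)^2\leq2n\ip{Qz}z\leq2n\|Q\|_{HS}=o(n^2).\qedhere
\]
\end{proof}

For an integer $k\geq2$, we call unit vectors $u_1,\dots,u_k$ a \emph{$k$-frame} if $|\ip{u_i}{u_j}|\leq k^{-2}$ for all $i\neq j$.

\begin{coro}\label{coro frames}
Let $\beta$, $n$, and $f$ be as in Lemma \ref{lemma spread}, and let $g\in\Lc(\rn)$ satisfy $g\leq f$. If a Borel set $N\subset\sn$ contains no $k$-frame, then $\nu_g(N)\leq k^3\beta n$.
\end{coro}

\begin{proof}
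Since $\nu_g\leq\sigma_g$, Lemma \ref{lemma spread} and \eqref{eq monotone} with $L=[-z,z]$ give
\[
\int_\sn|\ip uz|\,d\nu_g(u)\leq\beta n\qquad\text{for all }z\in\sn.
\]
Choose a maximal family in $N$ whose pairwise inner products are at most $k^{-2}$ in absolute value. It has fewer than $k$ elements, and each $u\in N$ satisfies $|\ip uz|>k^{-2}$ for some $z$ in the family. The result follows from Markov's inequality.
\end{proof}

\subsection{The upper bound}
We are ready to prove the main estimate.

\begin{theorem}\label{thm upper}
There is an absolute constant $n_0$ such that, for $n\geq n_0$, every isotropic probability density $f\in\Lc(\rn)$ and every convex body $A$ satisfy
\[
\Per_f(A)\leq n+3e^{-n/32}.
\]
\end{theorem}

\begin{proof}
We use the absolute constants
\[
m_0=\frac1{200C_0},\qquad\eps_0=\frac1{300C_0},\qquad\theta=1-\frac{\eps_0}2.
\]
A further absolute constant $k_0$ will be fixed in Case 2. We then choose $\beta>0$ so small that
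\begin{equation}\label{eq beta}
8\beta<\frac12,\qquad k_0^3\beta+\frac{1-\eps_0}\theta<1,\qquad12\cdot48^3\beta\leq\frac1{16},
\end{equation}
and take $n_0=\max\{64,n(\beta)\}$.

Let $X$ have density $f=e^{-\phi}$, and put
\[
g=f1_A,\qquad m=\Prob(X\in A),\qquad\eps=1-m.
\]
If $m=0$, or if $m=1$ (in which case $g=f$), then $\Per_f(A)\leq n$ by Lemma \ref{lemma perimeter} and \eqref{eq nu bound}. So let $0<m<1$. By Lemma \ref{lemma perimeter}, it suffices to bound $p=\nu_g(\sn)$, and we may assume that $p\geq n$. Then
\[
n\leq p\leq TV(f)\leq n+\sqrt n\leq\frac{9n}8,
\]
and Corollary \ref{coro frames} applies.

Let $b=\E[X\mid X\in A]$, and let $s(u)$ be the standard deviation of $\ip Xu$ given $X\in A$. We apply \eqref{eq support}, \eqref{eq identity}, and \eqref{eq d positive} to the centered density $g(\cdot+b)/m$ and obtain
\begin{equation}\label{eq s}
\int_\sn s(u)\,d\nu_g(u)\leq mn.
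\end{equation}

\emph{Case 1: $m\leq m_0$.} Let $N=\{s<2m\}$, and suppose that $N$ contains a $2$-frame $u_1,u_2$. By Chebyshev's inequality, given $X\in A$, the event that $|\ip{X-b}{u_i}|\leq4m$ for both $i$ has probability at least $1/2$. Therefore $m/2\leq C_0(8m)^2$, which contradicts $m\leq m_0$.

Thus $\nu_g(N)\leq8\beta n$ by Corollary \ref{coro frames}, while $\nu_g(\sn\setminus N)\leq n/2$ by \eqref{eq s}. This gives $p<n$, so Case 1 does not occur.

\emph{Case 2: $m_0<m\leq1-\eps_0$.} Let $N=\{s<\theta\}$, and suppose that $N$ contains a $k$-frame $u_1,\dots,u_k$. The Gram matrix of these vectors has all eigenvalues at least $1-1/k$. If $\Pi$ is the orthogonal projection onto their span, it follows that $\sum_i\ip x{u_i}^2\geq(1-1/k)|\Pi x|^2$ for all $x$. By isotropy we also have $|b|^2\leq1/m$. Hence
\[
\E\big[|\Pi X|^2\mid X\in A\big]\leq\frac{\theta^2k}{1-1/k}+\frac1{m_0}.
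\]
On the other hand, $\Pi X$ is isotropic and log-concave in dimension $k$. With $\theta'=(1+\theta)/2$,
\[
\E\big[|\Pi X|^2\mid X\in A\big]\geq\theta'^2k\Big(1-\frac{\Prob(|\Pi X|\leq\theta'\sqrt k)}{m_0}\Big).
\]
By Klartag's theorem, the two bounds are incompatible when $k$ equals a sufficiently large absolute constant $k_0$.

Thus $N$ contains no $k_0$-frame. By Corollary \ref{coro frames}, \eqref{eq s}, and \eqref{eq beta},
\[
p\leq k_0^3\beta n+\frac{(1-\eps_0)n}\theta<n.
\]
So Case 2 does not occur either.

\emph{Case 3: $0<\eps<\eps_0$.} We now work with the support function $h=h_{K_g}$, keeping the origin at the barycenter of $f$. By \eqref{eq d positive}, for almost every $x\in K_f$,
\[
\ip x{\nabla\phi(x)}=d_f(\nabla\phi(x))+\phi(x)-H(f)\geq\phi(x)-H(f).
\]
The function $\phi-H(f)$ has mean zero with respect to $f$. Thus \eqref{eq dilation}, applied to $g$, gives
\[
\int_\sn h\,d\nu_g\leq n(1-\eps)+\eps\,\E\big[\phi(X)-H(f)\mid X\notin A\big].
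\]
By Jensen's inequality and \eqref{eq FMW} with $t=1/8$, the conditional expectation is at most $8\log(e^{n/64}/\eps)$. Therefore
\begin{equation}\label{eq h upper}
\int_\sn h\,d\nu_g\leq n-\frac{7n}8\eps+8\eps\log\frac1\eps.
\end{equation}

Next we bound $h$ from below. For each $u\in\sn$, the event $\ip Xu>h(u)$ has probability at most $\eps$. By Corollary \ref{coro one dim}, this forces
\[
h(u)\geq1-12\eps.
\]
Let $N=\{h<1-\eps/2\}$, and suppose that $N$ contains a $48$-frame $u_1,\dots,u_{48}$. The strips
\[
\{x:1-\eps/2<\ip x{u_i}<1\},\qquad i=1,\dots,48,
\]
are disjoint from $K_g$. Each has probability at least $\eps/24$ by Corollary \ref{coro one dim}, and any two meet in a set of probability at most $C_0\eps^2/4$. Consequently
\[
\eps\geq48\cdot\frac\eps{24}-\binom{48}2\frac{C_0\eps^2}4=2\eps-282\,C_0\eps^2,
\]
which contradicts $\eps<\eps_0$. Thus $\nu_g(N)\leq48^3\beta n$, and by \eqref{eq beta} and $p\leq9n/8$,
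\begin{equation}\label{eq h lower}
\int_\sn h\,d\nu_g\geq\Big(1-\frac\eps2\Big)p-12\eps\,\nu_g(N)\geq p-\frac{5n}8\eps.
\end{equation}
Combining \eqref{eq h upper} and \eqref{eq h lower}, we arrive at
\[
p-n\leq\eps\Big(8\log\frac1\eps-\frac n4\Big).
\]
The right-hand side is largest at $\eps=e^{-1-n/32}$, where it equals $8e^{-1-n/32}<3e^{-n/32}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro 1}]
Only the bound $\Gamma_n>n$ remains. Since $\Gamma$ is translation invariant, we may replace \eqref{eq exponential} by $f(x)=e^{-\sum x_i}1_{[0,\infty)^n}(x)$. Let $A_t=\{x\in[0,\infty)^n:\sum x_i\leq t\}$. Integrating over the $n+1$ facets of this simplex, we find
\[
\int_{\partial A_t}f\,d\Hn=n+e^{-t}\bigg(\frac{\sqrt n\,t^{n-1}}{(n-1)!}-n\sum_{j=0}^{n-2}\frac{t^j}{j!}\bigg),
\]
which exceeds $n$ for large $t$. For $r>0$, the translate $A_t+(r,\dots,r)$ lies in the interior of $K_f$, where equality holds in \eqref{eq content}. Its perimeter is therefore $e^{-nr}\int_{\partial A_t}f\,d\Hn$, and this exceeds $n$ for small $r$.
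\end{proof}

\section{Even densities and affine positions}\label{sec variants}

The identity \eqref{eq identity} also gives the sharp leading constant in two related problems. The first concerns even densities, for which the cube plays the role of the orthant.

\begin{theorem}\label{thm even}
If $f\in\Lc(\rn)$ is an even isotropic probability density, then
\[
\Gamma(f)\leq TV(f)\leq\frac{n+1+\sqrt{n+1}}{\sqrt3}.
\]
The uniform density on $[-\sqrt3,\sqrt3]^n$ has $\Gamma(f)=n/\sqrt3$.
\end{theorem}

\begin{proof}
An even unimodal density supported in $[-c,c]$ has second moment at most $c^2/3$. In particular $h_{K_f}\geq\sqrt3$ on $\sn$.

Let $(X,T)$ be as in \eqref{eq T}, and let $\phi^*(y)<\infty$. Given $T=t$, the vector $X$ is uniform on the symmetric convex body $\{\phi\leq t\}$, on which $|\ip xy|\leq t+\phi^*(y)$. Hence
\[
3|y|^2\leq\E\big(T+\phi^*(y)\big)^2\leq(d_f(y)+1)^2+n+1,
\]
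and so $\sqrt3\,|y|\leq d_f(y)+1+\sqrt{n+1}$. The upper bound follows by integrating with respect to $\mu_f$ and using \eqref{eq identity}. For the cube, $TV(f)=n/\sqrt3$, and this value is approached by the perimeters of slightly smaller cubes.
\end{proof}

Livshyts \cite{Liv21} showed that every log-concave density $f$ has a volume-preserving linear image whose maximal perimeter is at most $Cn\|f\|_\infty^{1/n}$. We finish with a sharp entropic form of this result. It uses Ball's volume ratio theorem \cite{Ball91}: if $\Delta$ is the regular simplex circumscribed about $B$, so that $n!\,|\Delta|=n^{n/2}(n+1)^{(n+1)/2}$, then every convex body $L$ has a volume-preserving linear image that contains a ball of radius $(|L|/|\Delta|)^{1/n}$. For a different functional version of Ball's theorem, see \cite{AGJV}.

\begin{theorem}\label{thm affine}
For every probability density $f\in\Lc(\rn)$ there is $\Theta\in SL(n)$ such that
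\[
\Gamma(f\circ\Theta)\leq TV(f\circ\Theta)\leq e\sqrt n\,(n+1)^{\frac{n+1}{2n}}\,e^{-H(f)/n}.
\]
The constant in the second inequality is optimal for every $n$.
\end{theorem}

\begin{proof}
Write $H=H(f)$ and $L_s=\{\phi\leq s\}$. If $L_s$ is nonempty, then $h_{L_s}\leq\phi^*+s$ and $h_{L_s}\leq h_{K_f}$. By \eqref{eq identity},
\begin{equation}\label{eq level}
\int_\sn h_{L_s}\,d\sigma_f\leq n-H+s.
\end{equation}
The left-hand side is nonnegative by \eqref{eq centered}, so $L_s$ is empty for $s<H-n$. It follows that
\[
\int_{H-n}^\infty|L_s|\,e^{-s}\,ds=1=\int_{H-n}^\infty\frac{(n-H+s)^ne^{H-n}}{n!}\,e^{-s}\,ds.
\]
Hence $|L_s|\geq(n-H+s)^ne^{H-n}/n!$ for some $s>H-n$. Choose $\Theta\in SL(n)$ such that $\Theta^{-1}L_s$ contains a ball of radius
\[
r=(n-H+s)\,e^{H/n-1}\,(n!\,|\Delta|)^{-1/n}.
\]
The density $f\circ\Theta$ has entropy $H$ and level set $\Theta^{-1}L_s$. Applying \eqref{eq centered} and \eqref{eq level} to it gives $r\,TV(f\circ\Theta)\leq n-H+s$, which is the required bound.

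For optimality, let $f=e^{-\|x\|_\Delta}/(n!\,|\Delta|)$, where $\|\cdot\|_\Delta$ is the gauge of $\Delta$. Then $H=n+\log(n!\,|\Delta|)$, so the bound equals $1$. The regular simplex has the least surface area among simplices of given volume. By \eqref{eq coarea}, every $\Theta\in SL(n)$ therefore satisfies
\[
TV(f\circ\Theta)=\frac{\Hn(\partial(\Theta^{-1}\Delta))}{n|\Delta|}\geq1.\qedhere
\]
\end{proof}

Since $e^{-H(f)}\leq\|f\|_\infty$, the constant in Livshyts' affine bound may be taken to be $e+o(1)$. It cannot be smaller: every volume-preserving image of the uniform density on $\Delta$ has maximal perimeter at least $n=n|\Delta|^{1/n}\|f\|_\infty^{1/n}$, and $|\Delta|^{1/n}\to e$.

\end{document}
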